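\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\i}{\mathrm{i}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Soliton solutions to the coupled Sasa-Satsuma-mKdV equation\\
on finite-gap backgrounds of every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct soliton solutions of the coupled Sasa-Satsuma-mKdV equation on finite-gap backgrounds of arbitrary genus. One Gram determinant of theta functions gives bright-bright, dark-dark, bright-dark and dark-bright solutions, and its genus-zero case contains the four families recently found by Shi and Feng. In the last three classes, smooth backgrounds exist in every genus and for all signs of the nonlinear terms. For every order $N$, a solution is regular if and only if two diagonal blocks of a constant Hermitian matrix are semidefinite with prescribed signs. Otherwise it is singular at every time. Under a nondegeneracy condition, a regular solution on a nonzero background splits for large $|t|$ into fronts of constant velocity, with an exponentially small error that is uniform in $x$. When the matrix is positive definite, the fronts are found in closed form. The proofs are given for the vector Hirota equation with any number of components.
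\end{abstract}

\maketitle

\section{Introduction}

The Sasa-Satsuma (SS) equation \cite{SS}
\[
u_t=u_{xxx}+6|u|^2u_x+3u\left(|u|^2\right)_x
\]
is an integrable case of the higher-order nonlinear Schr\"odinger (NLS) equation that Kodama and Hasegawa \cite{KH} derived for short optical pulses. Wang et al.\ \cite{WSGL} coupled it to a real field $v$ of modified Korteweg-de Vries (mKdV) type. The resulting SS-mKdV equation reads
\begin{equation}\label{ssm}
\begin{aligned}
u_t&=u_{xxx}-6c_1|u|^2u_x-3c_1u\left(|u|^2\right)_x-3c_2v(uv)_x,\\
v_t&=v_{xxx}-6c_1|u|^2v_x-3c_1v\left(|u|^2\right)_x-6c_2v^2v_x,
\end{aligned}
\end{equation}
where $c_1,c_2$ are nonzero real constants. It is obtained from the vector Hirota equation
\begin{equation}\label{vh}
u_{k,t}=u_{k,xxx}-3Wu_{k,x}-3u_k\sum_{l=1}^n\varepsilon_lu_l^*u_{l,x},
\qquad W=\sum_{l=1}^n\varepsilon_l|u_l|^2,
\end{equation}
through the reduction
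\begin{equation}\label{red}
n=3,\qquad (u_1,u_2,u_3)=(u,v,u^*),\qquad
(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(c_1,c_2,c_1).
\end{equation}

Bright solitons of \eqref{ssm} were derived by the Riemann-Hilbert method \cite{WSGL} and by Darboux transformation \cite{GLWZ}. Using the Kadomtsev-Petviashvili (KP) reduction, Shi and Feng \cite{SF} obtained four families of $N\times N$ determinant solutions under zero, nonzero and mixed boundary conditions. The coupled SS equation is treated similarly in Ref.~\cite{SCZWF}. The backgrounds in Ref.~\cite{SF} are plane waves, no regularity criterion is given for general $N$, and the collision analysis is carried out for $N=3$.

Solitons on periodic and quasi-periodic backgrounds have been studied for the KdV and mKdV equations \cite{GS,BJT,LS,PW}, the KP equation \cite{Kod} and the coupled NLS equation \cite{Shin}. Bertola, Jenkins and Tovbis \cite{BJT} give a determinant formula for partially degenerate theta functions of any genus, together with the KdV phase shifts on a cnoidal wave. Theta function solutions without solitons are known for the vector NLS equation, with smoothness conditions \cite{Kalla}, and for an SS hierarchy \cite{ZG}. Most recently, Shi and Feng have extended the KP reduction to elliptic backgrounds \cite{SF2,SF3}. Our genus-one formulas may overlap with that work, and we claim no priority for them.

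This paper treats \eqref{ssm} in arbitrary genus. To our knowledge, the following results are new.
\begin{enumerate}
\item The four families of Ref.~\cite{SF} are the genus-zero case of one solution formula on finite-gap backgrounds (Theorem~\ref{thm:sol}). Smooth backgrounds obeying \eqref{red} exist in every genus and for all signs of $c_1,c_2$ (Theorem~\ref{thm:genus}).
\item Regularity has a necessary and sufficient criterion, valid for all $N$, all genera and all signs (Theorem~\ref{thm:reg}). In particular it decides which solutions of Ref.~\cite{SF} are regular.
\item Collisions are resolved for all $N$, uniformly in $x$, with equal velocities and resonances allowed (Theorems~\ref{thm:res} and \ref{thm:law}).
\end{enumerate}

Several of the tools are classical. We use Krichever's Baker-Akhiezer function \cite{Kr}, the positivity condition of Dubrovin and Natanzon \cite{DN}, and the Cauchy kernel of Grinevich and Orlov \cite{GO}. The residue method for self-consistent potentials is that of Dubrovin, Krichever, Malanyuk and Makhankov \cite{DKMM}, to whom the sufficiency of a block definiteness condition on the rational curve also goes back. Comparing dominant exponentials is a standard device for KP solitons \cite{BK}. Multiple-pole and rational solutions are not considered here.

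The sections are arranged as follows. Section~\ref{sec:bg} describes the backgrounds and Section~\ref{sec:sol} states the soliton solutions. Their dynamics is studied in Sections~\ref{sec:dyn}--\ref{sec:dd}. The proofs for the vector Hirota equation are in \ref{app:a}, and those concerning the spectral curves are in \ref{app:b}.

\section{Finite-gap backgrounds of the coupled Sasa-Satsuma-mKdV equation}\label{sec:bg}

We call a component \emph{dark} if it has a nonzero background and \emph{bright} otherwise, and we denote the two index sets by $\mathcal N_d$ and $\mathcal N_b$. A background of \eqref{vh} is specified by the following spectral data.
\begin{enumerate}[(S1)]
\item A compact Riemann surface $\Gamma$ of genus $g$, with an antiholomorphic involution $P\mapsto P^\sharp$ whose fixed set $\Gamma_0$ divides $\Gamma$ into two connected halves $\Gamma_\pm$.
\item A meromorphic function $\lambda$ with $\lambda(P^\sharp)=-\lambda(P)^*$. Its poles are simple, lie on $\Gamma_0$, and are the distinct points $P_0$ and $P_k$, $k\in\mathcal N_d$. The half $\Gamma_+$ is the one on which $\Re\lambda>0$ near $P_0$.
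\item An effective divisor $\mathcal D$ of degree $g$ avoiding these poles, and a differential $\omega$ with divisor $\mathcal D+\mathcal D^\sharp-2P_0$, such that $\omega/d\lambda\to1$ at $P_0$, $\i\omega\ge0$ along the oriented boundary $\partial\Gamma_+$, and
\[
\res_{P_k}\lambda\omega=-\varepsilon_k\rho_k^2,\qquad\rho_k>0,\quad k\in\mathcal N_d .
\]
\end{enumerate}
For the reduction \eqref{red}, the indices $1$ and $3$ must be of the same type, and we need one more symmetry.
\begin{enumerate}[(S4)]
\item An antiholomorphic involution $P\mapsto P^*$ commuting with $\sharp$, such that $\lambda(P^*)=\lambda(P)^*$, $\mathcal D^*=\mathcal D$, $P_0^*=P_0$, and $P_k^*=P_{4-k}$ for $k\in\mathcal N_d$.
\end{enumerate}
There are four cases, named after the types of $u$ and $v$.
\begin{enumerate}
\item Bright-bright: $\lambda$ has the single pole $P_0$, so $g=0$ and the background is zero.
\item Dark-dark: $\lambda$ has the poles $P_0,P_1,P_2,P_3$.
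\item Bright-dark: $\lambda$ has the poles $P_0,P_2$.
\item Dark-bright: $\lambda$ has the poles $P_0,P_1,P_3$.
\end{enumerate}
Taking $\pm1/\lambda$ as a local coordinate at $P_k$ in (S3), we see that
\begin{equation}\label{sign}
\varepsilon_k\Re\lambda<0\quad\text{on $\Gamma_+$ near $P_k$}.
\end{equation}

Let $p$ and $\Omega$ be the Abelian integrals with purely imaginary periods whose only pole is $P_0$, where $p=\lambda+O(\lambda^{-1})$ and $\Omega=\lambda^3+O(\lambda^{-1})$. Put
\[
\xi=xp+t\Omega,\qquad\kappa=\Re p,\qquad\nu=\Re\Omega,\qquad r=\kappa x+\nu t .
\]
Multivalued functions are continued along paths from $P_0$, and the path to $Q^\sharp$ is always the mirror image of the path to $Q$. Uniqueness of $p$ and $\Omega$ gives $\xi(Q^\sharp)=-\xi(Q)^*$. Hence $\kappa$ and $\nu$ vanish on $\Gamma_0$, and $\pm\kappa>0$ on $\Gamma_\pm$ by the maximum principle. Under (S4) both functions are $*$-invariant.

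We use the standard theta function notation \cite{Fay}. Fix canonical cycles $a_j,b_j$, with period matrix $B$, Abel map $A$ based at $P_0$, and vector of Riemann constants $\mathcal K$. Set $\mathbf e=-A(\mathcal D)-\mathcal K$ and
\begin{gather*}
\theta[\chi](\mathbf w)=\sum_{m\in\mathbb Z^g}
e^{\pi\i(m+\chi')^TB(m+\chi')+2\pi\i(m+\chi')^T(\mathbf w+\chi'')},\qquad
\chi'_j=-\frac1{2\pi\i}\oint_{a_j}d\xi,\quad
\chi''_j=\frac1{2\pi\i}\oint_{b_j}d\xi,\\
\Theta(\mathbf w)=\frac{\theta[\chi](\mathbf e+\mathbf w)}{\theta[\chi](\mathbf e)},\qquad
\Theta_0(\mathbf w)=\frac{\theta[0](\mathbf e+\mathbf w)}{\theta[0](\mathbf e)} .
\end{gather*}
The characteristic $\chi$ is real and linear in $(x,t)$. Let $E$ be the prime form, with $E(P,R)\sim\tau(R)-\tau(P)$ in a local coordinate $\tau$, and use $\tau=1/\lambda$ at $P_0$. For $Q$ outside $\mathcal D+\mathcal D^\sharp+P_0$, define
\begin{align}
\psi(P)&=\frac{\Theta(A(P))}{\Theta_0(A(P))}\,e^{\xi(P)},\label{psi}\\
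K(P,Q)&=\frac{\Theta\left(A(P)-A(Q^\sharp)\right)}{\Theta_0(A(P))\,\Theta_0(-A(Q^\sharp))}\,
\frac{E(P_0,P)E(P_0,Q^\sharp)}{E(P,Q^\sharp)}\,e^{\xi(P)+\xi(Q)^*}.\label{K}
\end{align}

\begin{lemma}\label{lem:ba}
Assume \textup{(S1)--(S3)}. For all real $x,t$ we have $\theta[\chi](\mathbf e)\ne0$, and the following statements hold.
\begin{enumerate}[(a)]
\item $\psi$ is the only meromorphic function on $\Gamma\setminus P_0$ with poles bounded by $\mathcal D$ and $\psi=e^{\lambda x+\lambda^3t}(1+O(\lambda^{-1}))$ at $P_0$. Likewise $K(\cdot,Q)$ is the only one with poles bounded by $\mathcal D+Q^\sharp$, $\res_{Q^\sharp}K\omega=1$ and $K=e^{\lambda x+\lambda^3t}O(\lambda^{-1})$.
\item $K(P,Q)^*=K(Q,P)$, $\partial_xK(P,Q)=\psi(P)\psi(Q)^*$, and $K(\cdot,Q)=e^{\lambda x+\lambda^3t}\left(\psi(Q)^*\lambda^{-1}+O(\lambda^{-2})\right)$.
\item $e^{-r(P)}\psi(P)$ and $e^{-r(P)-r(Q)}K(P,Q)$ are bounded quasi-periodic functions of $(x,t)$. If the points $Z_i$ are distinct and all lie in $\Gamma_\pm$, then
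$\pm\left(e^{-r(Z_i)-r(Z_j)}K(Z_i,Z_j)\right)_{ij}\ge\delta$
as a Hermitian matrix, with $\delta>0$ independent of $(x,t)$.
\end{enumerate}
\end{lemma}

The \emph{background} has the dark components $\rho_k\psi(P_k)$, and its bright components are zero. It is the case $N=0$ of Theorem~\ref{thm:sol}. We write $W_0$ for its value of $W$.

\paragraph{Genus zero}
Take $p^\sharp=-p^*$, $\omega=dp$ and $(P_0,P_1,P_2,P_3)=(\infty,\i\alpha,0,-\i\alpha)$ with $\alpha\ne0$. With $\rho_k=0$ for bright components,
\begin{equation}\label{g0}
\lambda=p-\frac{2c_1\rho_1^2p}{p^2+\alpha^2}-\frac{c_2\rho_2^2}{p},\qquad
\xi=p(x-3W_0t)+p^3t,\qquad\psi=e^\xi,\qquad
K(p,q)=\frac{e^{\xi(p)+\xi(q)^*}}{p+q^*},
\end{equation}
where $W_0=2c_1\rho_1^2+c_2\rho_2^2$.

\paragraph{Genus one}
Let $\wp,\zeta,\sigma,\sigma_3$ be the Weierstrass functions with half-periods $\ell>0$ and $\i\ell'$. Take $z^\sharp=-z^*$, $P_0=0$ and $\Gamma_+=\{0<\Re z<\ell\}$. Let $P_2$ be a nonzero half-period, and let $P_1=-P_3$ lie on $\Re z=0$ or $\Re z=\ell$ and not be a half-period. Choose $m_1,m_2\ge0$ with $2m_1+m_2=1$, where $m_k=0$ exactly for a bright component. For $0<x_0<\ell$ put
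\begin{equation}\label{g1}
\lambda=-\frac{\wp'(z)}2\left(\frac{2m_1}{\wp(z)-\wp(P_1)}+\frac{m_2}{\wp(z)-\wp(P_2)}\right),
\qquad\omega=\left(\wp(x_0+\i\ell')-\wp(z)\right)dz .
\end{equation}
The coefficient of $dz$ is positive on $\Re z=0$ and negative on $\Re z=\ell$. So (S1)--(S4) hold with $\mathcal D=x_0+\i\ell'$ and $c_k\rho_k^2=m_k(\wp(x_0+\i\ell')-\wp(P_k))$. Thus $P_k$ is placed on the first line if $c_k>0$ and on the second if $c_k<0$.

Here $\lambda=z^{-1}+\beta z+O(z^3)$ with $\beta=2m_1\wp(P_1)+m_2\wp(P_2)$. Put $X=x+3\beta t+x_0$ and $\Xi(z)=\zeta(z)X-\frac12\wp'(z)t$. Lemma~\ref{lem:ba}(a) gives $\psi=\varphi/\varphi_0$, where $\varphi_0=\varphi|_{x=t=0}$, and
\[
\varphi(z)=\frac{\sigma_3(X-z)}{\sigma_3(X)\sigma(z)}e^{\Xi(z)},\qquad
K(z,w)=\frac{\sigma_3(X-z-w^*)\,e^{\Xi(z)+\Xi(w^*)}}{\varphi_0(z)\varphi_0(w^*)\,\sigma_3(X)\,\sigma(z+w^*)} .
\]
The residue condition follows from $\varphi(z)\varphi(-z)=\wp(X+\i\ell')-\wp(z)$. The same identity shows that the background satisfies $c_k|u_k|^2=m_k(\wp(X+\i\ell')-\wp(P_k))$ for $k=1,2$.

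\section{Soliton solutions to the coupled Sasa-Satsuma-mKdV equation}\label{sec:sol}

Assume (S1)--(S4). Choose points $Z_1,\dots,Z_N$ outside $\Gamma_0$ and $\mathcal D+\mathcal D^\sharp$. We require that $Z_i\ne Z_j^\sharp$ for all $i,j$, and that $Z_{i'}=Z_i^*$ for an involution $i\mapsto i'$ of the indices. Write $\lambda_i=\lambda(Z_i)$ and $\kappa_i=\kappa(Z_i)$.

\begin{theorem}\label{thm:sol}
Let $H$ be a Hermitian $N\times N$ matrix and let $C_i,D_i$ be complex numbers, with $C_i=0$ if $u$ is dark and $D_i=0$ if $v$ is dark. Suppose that
\begin{equation}\label{con}
(\lambda_i+\lambda_j^*)H_{ij}=-c_1\left(C_i^*C_j+C_{i'}C_{j'}^*\right)-c_2D_i^*D_j,
\qquad H_{i'j'}=H_{ij}^*,\qquad D_{i'}=D_i^* .
\end{equation}
Put $M_{ij}=H_{ij}+K(Z_i,Z_j)$, $\Phi=(\psi(Z_i))_i$, $\Psi_1=(C_i)_i$, $\Psi_2=(D_i)_i$, and
\[
f=\det M,\qquad
g_k=\begin{vmatrix}M&\Phi\\-\Psi_k^T&0\end{vmatrix},\qquad
h_k=\begin{vmatrix}M&\Phi\\K(P_k,Z_1)\ \cdots\ K(P_k,Z_N)&\psi(P_k)\end{vmatrix}.
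\]
Wherever $f\ne0$, Eq.~\eqref{ssm} has the solution
\[
u=\begin{cases}g_1/f,&u\text{ bright},\\ \rho_1h_1/f,&u\text{ dark},\end{cases}
\qquad
v=\begin{cases}g_2/f,&v\text{ bright},\\ \rho_2h_2/f,&v\text{ dark}.\end{cases}
\]
The function $v$ is real, and
\begin{equation}\label{W}
2c_1|u|^2+c_2v^2=W_0-(\log|f|)_{xx}.
\end{equation}
\end{theorem}

To recover Ref.~\cite{SF}, use \eqref{g0} with $Z_i=p_i$. Write $(P_1,P_2)=(\i\alpha_1,\i\alpha_2)=(\i\alpha,0)$. Eliminating the last row and column gives
\[
h_k=e^{\xi(P_k)}\det\left(H_{ij}-\frac{p_i-\i\alpha_k}{p_j^*+\i\alpha_k}\,
\frac{e^{\xi(p_i)+\xi(p_j)^*}}{p_i+p_j^*}\right).
\]
With $i'=N+1-i$, Eq.~\eqref{con} gives $H_{ij}=c_{i,j}/(p_i+p_j^*)$, where $c_{i,j}$ are the constants of Theorems 3.1, 3.3 and 3.4 of Ref.~\cite{SF}. Theorem 3.2 of that paper is the case in which $H$ has one entry $d_i$ in each row, placed in the column $j$ with $p_j^*=q_i$. Its constraint on $p_i,q_i$ is then $\lambda_i+\lambda_j^*=0$. The phase constants of Ref.~\cite{SF} are absorbed into $H$, $C_i$ and $D_i$.

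From now on the $Z_i$ are distinct. Let $H_\pm$ be the principal submatrix of $H$ indexed by the points in $\Gamma_\pm$.

\begin{theorem}\label{thm:reg}
The solution of Theorem~\ref{thm:sol} is regular on $\mathbb R^2$ if and only if
\begin{equation}\label{reg}
H_+\ \text{is positive semidefinite and}\ H_-\ \text{is negative semidefinite}.
\end{equation}
If \eqref{reg} holds, then $f$ has no zero. The solution is then also bounded, except possibly in the bright-bright case with $c_1c_2<0$. If \eqref{reg} fails, then for every $t$ the function $2c_1|u|^2+c_2v^2$ has a double pole at some real $x$.
\end{theorem}

\begin{theorem}\label{thm:genus}
Fix nonzero $c_1,c_2$ and one of the dark-dark, bright-dark and dark-bright cases. For every $g\ge0$ there are spectral data of genus $g$ satisfying \textup{(S1)--(S4)}. The background determines $\Gamma$, so data of different genera give different backgrounds.
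\end{theorem}

\section{Dynamics of regular solitons}\label{sec:dyn}

In this section $U=(u,v)$ satisfies \eqref{reg}, and the bright-bright case with $c_1c_2<0$ is excluded.

A soliton shifts the background that it passes through. To describe the shift, let $\mathcal B_Z$ be the multivalued function with unimodular multipliers that has divisor $Z-Z^\sharp$ and satisfies $\mathcal B_Z(P_0)=1$. For $Z\in\Gamma_+$, the function $G(P,Z)=-\log|\mathcal B_Z(P)|$ is the Green function of $\Gamma_+$. For $I\subset\{1,\dots,N\}$, define $\psi^I$ and $K^I$ by \eqref{psi} and \eqref{K} with $e^\xi$ replaced by $e^\xi\prod_{i\in I}\mathcal B_{Z_i}$. This replacement adds a constant vector to $\chi$. Let $U^I$ be the shifted background, with dark components $\rho_k\psi^I(P_k)$ and zero bright components.

\begin{lemma}\label{lem:shift}
With $Z_I=(Z_i)_{i\in I}$, the matrix $K(Z_I,Z_I)$ is invertible, and
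\begin{align*}
\psi^I(P)&=\psi(P)-K(P,Z_I)K(Z_I,Z_I)^{-1}\psi(Z_I),\\
K^I(P,Q)&=K(P,Q)-K(P,Z_I)K(Z_I,Z_I)^{-1}K(Z_I,Q).
\end{align*}
\end{lemma}

\begin{theorem}\label{thm:res}
Suppose that the triples $(\lambda,\kappa,\nu)$ at the $2N$ points $Z_i,Z_i^\sharp$ are distinct. For each sign of $t$ there are velocities $s_1,\dots,s_m$ with $s_1t<\dots<s_mt$, index sets $I_0,\dots,I_m$, bounded exact solutions $U_1,\dots,U_m$ of \eqref{ssm}, and constants $L,\delta>0$ such that
\begin{equation}\label{resol}
\sup_{x\in\mathbb R}\Big|U-U^{I_0}-\sum_{j=1}^m\left(U_j-U^{I_{j-1}}\right)\Big|\le Le^{-\delta|t|}.
\end{equation}
Each $U_j$ is a front of velocity $s_j$, in the sense that for all $(x,t)$
\begin{equation}\label{front}
|U_j-U^{I_{j-1}}|\le Le^{\delta(x-s_jt)},\qquad|U_j-U^{I_j}|\le Le^{-\delta(x-s_jt)} .
\end{equation}
\end{theorem}

The theorem allows $m=0$, and it allows different fronts before and after the collision. The fronts are explicit in the definite case, where the hypothesis on the triples is not needed.

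\begin{theorem}\label{thm:law}
Let all $Z_i$ lie in $\Gamma_+$ and let $H$ be positive definite. Then \eqref{resol} and \eqref{front} hold, and the velocities are the distinct values of $s(Z_i)=-\nu(Z_i)/\kappa(Z_i)$. For such a value $s$ put
\[
I=\{i:s(Z_i)t<st\},\qquad S=\{i:s(Z_i)=s\},\qquad R=\{i:s(Z_i)t>st\}.
\]
The front of velocity $s$ joins $U^I$ to $U^{I\cup S}$. It is given by the formulas of Theorem~\ref{thm:sol} for the points $Z_i$, $i\in S$, with $\psi^I,K^I$ in place of $\psi,K$, and with the constants
\begin{equation}\label{schur}
H^S=H_{SS}-H_{SR}H_{RR}^{-1}H_{RS},\qquad
(\Psi_k^S)^T=\Psi_{k,S}^T-\Psi_{k,R}^TH_{RR}^{-1}H_{RS}.
\end{equation}
Its bright components satisfy
\begin{equation}\label{mass}
\int_{\mathbb R}|u_k|^2dx=(\Psi_k^S)^T(H^S)^{-1}(\Psi_k^S)^*,\qquad
\sum_{k\in\mathcal N_b}\varepsilon_k\int_{\mathbb R}|u_k|^2dx=-2\sum_{i\in S}\Re\lambda_i .
\end{equation}
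\end{theorem}

The collision interchanges $I$ and $R$. Solitons on the left act through the functions $\mathcal B_Z$ of the curve. Solitons on the right act through the Schur complement \eqref{schur}, which does not involve the curve. On the elliptic background \eqref{g1},
\[
\kappa(z)=\Re\Big(\zeta(z)-\frac{\zeta(\ell)}{\ell}z\Big),\qquad
s(z)=-3\beta+\frac{\Re\wp'(z)}{2\kappa(z)},\qquad
G(z,w)=\log\left|\frac{\vartheta_1\left(\pi(z+w^*)/2\ell\right)}{\vartheta_1\left(\pi(z-w)/2\ell\right)}\right|,
\]
where $\vartheta_1$ is the odd Jacobi theta function with nome $e^{-\pi\ell'/\ell}$.

\section{Dynamics of bright-dark and dark-bright solitons}\label{sec:bd}

Let $c=c_1$ in the bright-dark case and $c=c_2$ in the dark-bright case. If $\lambda_i+\lambda_j^*\ne0$ for all $i,j$, then \eqref{con} determines $H$, and regularity can be tested one point at a time.

\begin{corollary}\label{cor}
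Suppose that $\lambda_i+\lambda_j^*\ne0$ and $(C_i,C_{i'},D_i)\ne0$ for all $i,j$. The solution is regular if and only if $c\,\kappa_i\Re\lambda_i<0$ for every $i$.
\end{corollary}

\begin{proof}
The condition is equivalent to $\kappa_iH_{ii}>0$, and $H_{ii}\neq0$, so it is necessary. Conversely, if it holds, the numbers $\Re\lambda_i$ belonging to one half of $\Gamma$ have a common sign. The Cauchy matrix $(1/(\lambda_i+\lambda_j^*))$ on that half is semidefinite with this sign. The right side of \eqref{con} is $-c$ times a Gram matrix, so the Schur product theorem gives \eqref{reg}.
\end{proof}

For the bright-dark and dark-bright solutions of Ref.~\cite{SF} with distinct $p_i$, the criterion becomes, respectively,
\[
c_1\left(c_2\rho_2^2-|p_i|^2\right)>0,\qquad
c_2\left(\frac{c_1\rho_1^2}{|p_i-\i\alpha|^2}+\frac{c_1\rho_1^2}{|p_i+\i\alpha|^2}-1\right)>0,
\qquad i=1,\dots,N.
\]

We can also decide which backgrounds carry such solitons. If $c<0$, or if the dark coefficient is positive, then $c\Re\lambda<0$ on an open subset of $\Gamma_+$, by (S2) or \eqref{sign}. Any number of conjugate pairs with distinct $\lambda_i$ can be placed there, and the Schur product theorem gives $H>0$. So Theorem~\ref{thm:law} yields regular solutions with arbitrarily many solitons.

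In the remaining case, $c>0$ and the dark coefficient is negative. The number of preimages in $\Gamma_+$ of a point of the left half-plane is constant, because $\lambda(\Gamma_0)$ is imaginary. It is zero near infinity by \eqref{sign}. Hence $\pm\Re\lambda>0$ on $\Gamma_\pm$. The diagonal of \eqref{con} then shows that \eqref{reg} forces $C_i=D_i=0$, so no regular solution of Theorem~\ref{thm:sol} has a bright part.

As an example, we extend the kink-kink collision of Ref.~\cite{SF} to any genus. Take the bright-dark case with $N=2$ and $Z_i=Z_i^*\in\Gamma_+$. Assume $c_1\lambda_i<0$, $\lambda_1\ne\lambda_2$, $C_1C_2\neq0$ and $s(Z_1)>s(Z_2)$. Then $H_{ij}=-2c_1\Re(C_i^*C_j)/(\lambda_i+\lambda_j)$. For $S=\{i\}$, the denominator of the front is $H^S$ plus a positive quasi-periodic multiple of $e^{2r(Z_i)-2\sum_{j\in I}G(Z_i,Z_j)}$. We therefore define its center by
\[
\kappa_i\left(x-s(Z_i)t\right)=\sum_{j\in I}G(Z_i,Z_j)+\tfrac12\log H^S .
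\]
With $\gamma=\arg(C_2/C_1)$, the collision displaces the two centers by
\[
\kappa_1\Delta x_1=-\kappa_2\Delta x_2
=G(Z_1,Z_2)-\frac12\log\left(1-\frac{4\lambda_1\lambda_2\cos^2\gamma}{(\lambda_1+\lambda_2)^2}\right).
\]
By \eqref{mass}, the $i$th front has $\int|u|^2dx=-\lambda_i/c_1$ both before and after the collision.

\section{Dynamics of dark-dark solitons}\label{sec:dd}

Here \eqref{con} allows $H_{ij}\ne0$ only when $\lambda_i+\lambda_j^*=0$. The simplest matrices are direct sums of two kinds of blocks, and such a sum satisfies \eqref{reg} exactly when each block does.
\begin{enumerate}
\item One point with $\Re\lambda_i=0$ and $H_{ii}=d_i\ne0$. This block is regular if and only if $d_i\kappa_i>0$.
\item Two points with $\lambda_i+\lambda_j^*=0$, $H_{ij}\ne0$ and $H_{ii}=H_{jj}=0$. This block is regular if and only if the two points lie in different halves of $\Gamma$.
\end{enumerate}
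Consider the dark-dark solutions of Ref.~\cite{SF} with distinct $p_i$ and nonzero $d_i$. They are regular if and only if $d_i\Re p_i>0$ whenever $q_i=p_i^*$, and $p_iq_i<0$ for the remaining real pairs.

Every dark-dark background admits regular solutions with arbitrarily many blocks. If $c_1>0$ or $c_2>0$, then $\Re\lambda$ changes sign in $\Gamma_+$ by \eqref{sign}, and its zero set supplies points of the first kind. Otherwise $\lambda$ maps $\Gamma_+$ onto the right half-plane with degree four. Two distinct points $Z,\tilde Z$ of one fiber then give the regular pair $Z,\tilde Z^\sharp$. In both cases the conjugate block is added to satisfy \eqref{con}.

For blocks of the first kind in $\Gamma_+$, the matrix $H$ is diagonal and Theorem~\ref{thm:law} applies. A front formed by a point $Z_i$ and its conjugate is displaced by
\[
\Delta x_i=\frac1{\kappa_i}\sum_{j:\,s(Z_j)\ne s(Z_i)}
\operatorname{sgn}\left(s(Z_i)-s(Z_j)\right)G(Z_i,Z_j).
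\]
Apart from this displacement, only the phases of its background change.

\appendix
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{Results on the vector Hirota equation}\label{app:a}

In this appendix $n$ is arbitrary, and (S4) is used only for the reduction \eqref{red}. The theorems proved here thus hold for \eqref{vh} as well, with the symmetry conditions dropped and with \eqref{con} replaced by
\begin{equation}\label{lyap}
\Lambda H+H\Lambda^*=-\sum_{k\in\mathcal N_b}\varepsilon_k\Psi_k^*\Psi_k^T,\qquad\Lambda=\diag(\lambda_i).
\end{equation}
For boundedness and asymptotics, the coefficients $\varepsilon_k$, $k\in\mathcal N_b$, must have a common sign.

For a function $F$ on $\Gamma$ put $F^\sharp(P)=F(P^\sharp)^*$. Since $\i\omega$ is real on $\Gamma_0$,
\begin{equation}\label{ressym}
\res_QF^\sharp\omega=-\left(\res_{Q^\sharp}F\omega\right)^*.
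\end{equation}
Let $\mathbf K=(K(Z_i,Z_j))$. We call an $N$-dimensional subspace $\mathcal L\subset\mathbb C^N\oplus\mathbb C^N\oplus\mathbb C^{\mathcal N_b}$ \emph{admissible} if any two of its vectors $(y,z,w)$ and $(\tilde y,\tilde z,\tilde w)$ satisfy
\begin{equation}\label{adm}
\tilde y^\dagger z=\tilde z^\dagger y,\qquad
\tilde y^\dagger\Lambda z+\tilde z^\dagger\Lambda^*y=-\sum_{k\in\mathcal N_b}\varepsilon_k\tilde w_k^*w_k .
\end{equation}
General subspaces are needed because the limits $t\to\pm\infty$ leave the class of graphs of matrices.

\begin{lemma}\label{lem:main}
Let $\mathcal L$ be admissible. On the open set of $(x,t)$ where $(y,z,w)\mapsto z+\mathbf Ky$ is injective on $\mathcal L$, let $(y,z,w)\in\mathcal L$ solve $z+\mathbf Ky=\Phi$. Put
\[
\tilde\psi=\psi-\sum_jK(\cdot,Z_j)y_j,\qquad
u_k=\rho_k\tilde\psi(P_k)\quad(k\in\mathcal N_d),\qquad
u_k=w_k\quad(k\in\mathcal N_b).
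\]
Then $U[\mathcal L]=(u_k)$ solves \eqref{vh}, and $W=W_0-(\Phi^\dagger y)_x$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the space of pairs, smooth in $(x,t)$, that consist of a vector $(y,z,w)\in\mathcal L$ and a function $F$ with the following properties.
\begin{itemize}
\item $F$ is meromorphic on $\Gamma\setminus P_0$, with poles bounded by $\mathcal D$ apart from simple poles at the points $Z_j^\sharp$.
\item $e^{-\lambda x-\lambda^3t}F$ is meromorphic at $P_0$.
\item $F(Z_i)=z_i$, and $\res_{Z_i^\sharp}F\omega=-\sum_{j:Z_j=Z_i}y_j$.
\end{itemize}
We denote a pair by its function $F$. Put $\ell_k(F)=\rho_kF(P_k)$ for dark $k$ and $\ell_k(F)=w_k$ for bright $k$. The space $\mathcal V$ contains $\tilde\psi$. It is closed under $\partial_x$, $\partial_t$ and multiplication by functions of $(x,t)$, and the $\ell_k$ commute with these operations.

If $F\in\mathcal V$ is $e^{\lambda x+\lambda^3t}O(\lambda^{-1})$, then $F=-\sum_jK(\cdot,Z_j)y_j$ by Lemma~\ref{lem:ba}(a). Hence $z+\mathbf Ky=0$, and the pair vanishes. Now write
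$\tilde\psi=e^{\lambda x+\lambda^3t}(1+\eta_1\lambda^{-1}+\eta_2\lambda^{-2}+\cdots)$.
Comparing the coefficients of $\lambda^1$ and $\lambda^0$, we conclude that
\begin{equation}\label{lin}
\tilde\psi_t=\tilde\psi_{xxx}-3\eta_{1,x}\tilde\psi_x
-3\left(\eta_{2,x}+\eta_{1,xx}-\eta_1\eta_{1,x}\right)\tilde\psi\quad\text{in }\mathcal V .
\end{equation}

It remains to identify the two coefficients. For $F,\tilde F\in\mathcal V$, the differential $F\tilde F^\sharp\omega$ is meromorphic on $\Gamma$. Let $\langle F,\tilde F\rangle$ be the coefficient of $\lambda^{-1}$ in $F\tilde F^\sharp\omega/d\lambda$ at $P_0$. It equals the sum of the residues away from $P_0$. The zeros of $\omega$ cancel the poles on $\mathcal D+\mathcal D^\sharp$. By \eqref{ressym}, (S3) and \eqref{adm},
\begin{align*}
\langle F,\tilde F\rangle&=\tilde y^\dagger z-\tilde z^\dagger y=0,\\
\langle\lambda F,\tilde F\rangle&=\tilde y^\dagger\Lambda z+\tilde z^\dagger\Lambda^*y
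-\sum_{k\in\mathcal N_d}\varepsilon_k\rho_k^2F(P_k)\tilde F(P_k)^*
=-\sum_{k=1}^n\varepsilon_k\ell_k(F)\ell_k(\tilde F)^*.
\end{align*}
Hence $\langle F_x-\lambda F,\tilde\psi\rangle=\sum_k\varepsilon_k\ell_k(F)u_k^*$. From $\langle\tilde\psi,\tilde\psi\rangle=0$ we also get
$\tilde\psi^\sharp\omega/d\lambda=e^{-\lambda x-\lambda^3t}(1-\eta_1\lambda^{-1}+\cdots)$.
The choices $F=\tilde\psi$ and $F=\tilde\psi_x$ now give
\[
\eta_{1,x}=W,\qquad\eta_{2,x}+\eta_{1,xx}-\eta_1\eta_{1,x}=\sum_k\varepsilon_ku_k^*u_{k,x}.
\]
Applying $\ell_k$ to \eqref{lin} proves \eqref{vh}. By Lemma~\ref{lem:ba}(b), $\eta_1$ equals its value for $N=0$ minus $\Phi^\dagger y$. This gives the formula for $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sol}]
Put $\Psi_3=(C_{i'}^*)_i$, so that the first relation in \eqref{con} is \eqref{lyap}. The subspace
\[
\mathcal L_H=\left\{\left(y,Hy,(\Psi_k^Ty)_{k\in\mathcal N_b}\right):y\in\mathbb C^N\right\}
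\]
is then admissible, and Lemma~\ref{lem:main} applies with $y=M^{-1}\Phi$. This gives the stated determinants. Since $M_x=\Phi\Phi^\dagger$, we have $\Phi^\dagger y=(\log|f|)_x$, which proves \eqref{W}.

Under (S4), the conjugate of the pullback of $\omega$ by $*$ has the same divisor and leading term as $\omega$, so the two are equal. Hence $\rho_3=\rho_1$, and Lemma~\ref{lem:ba}(a) gives $\psi(P^*)=\psi(P)^*$ and $K(P^*,Q^*)=K(P,Q)^*$. By \eqref{con}, $\mathcal L_H$ is invariant under
\begin{equation}\label{conj}
(y_i,z_i,w_k)\mapsto(y_{i'}^*,z_{i'}^*,w_{4-k}^*).
\end{equation}
For any invariant subspace, the unique solution of $z+\mathbf Ky=\Phi$ is fixed by \eqref{conj}. Therefore $u_{4-k}=u_k^*$, which is \eqref{red}.
\end{proof}

Now let the $Z_i$ be distinct. Put $J=\diag(\operatorname{sgn}\kappa_i)$, $\Delta=\diag(e^{r(Z_i)})$ and $\mathbf k=\Delta^{-1}\mathbf K\Delta^{-1}$. The blocks of the Hermitian matrix $\mathbf k$ that couple $\Gamma_+$ to $\Gamma_-$ cancel in $\Re y^\dagger J\mathbf ky$. Lemma~\ref{lem:ba}(c) therefore gives
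\begin{equation}\label{coer}
\Re y^\dagger J\mathbf ky\ge\delta|y|^2\qquad\text{for all }(x,t).
\end{equation}
Let $\mathcal G$ be the set of admissible subspaces on which $\Re y^\dagger Jz\ge0$. It is a compact subset of a Grassmannian, and it is invariant under $T_{x,t}(y,z,w)=(\Delta y,\Delta^{-1}z,w)$. Condition \eqref{reg} says exactly that $\mathcal L_H\in\mathcal G$.

\begin{lemma}\label{lem:lip}
Suppose that the $\varepsilon_k$, $k\in\mathcal N_b$, have a common sign. Then $U[\mathcal L]$ is defined on $\mathbb R^2$ for every $\mathcal L\in\mathcal G$. There is a constant $L$ such that, for all $(x,t)$ and all $\mathcal L,\mathcal L'\in\mathcal G$,
\[
|U[\mathcal L]|\le L,\qquad
|U[\mathcal L]-U[\mathcal L']|\le L\operatorname{dist}\left(T_{x,t}\mathcal L,T_{x,t}\mathcal L'\right).
\]
\end{lemma}

\begin{proof}
In the variables $(\hat y,\hat z,w)=T_{x,t}(y,z,w)$, we must solve $\hat z+\mathbf k\hat y=\Delta^{-1}\Phi$ on $T_{x,t}\mathcal L$. The dark components are $\rho_k(\psi(P_k)-K(P_k,Z)\Delta^{-1}\hat y)$. By Lemma~\ref{lem:ba}(c), all the coefficients in these expressions stay in a compact set on which \eqref{coer} holds.

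If $\hat z+\mathbf k\hat y=0$ on a member of $\mathcal G$, then \eqref{coer} gives $\hat y=\hat z=0$, and \eqref{adm} gives $w=0$. So the system is uniquely solvable on the product of $\mathcal G$ with the compact set of coefficients. Its solution is smooth on a neighborhood of this product, and hence bounded and Lipschitz on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
If \eqref{reg} holds, then $\Re y^\dagger JMy>0$ for $y\ne0$, so $f\ne0$. Boundedness follows from Lemma~\ref{lem:lip}.

Conversely, suppose that $H_+$ has a negative eigenvalue, and fix $t$. Let $N_-$ be the number of points in $\Gamma_-$. As $x\to-\infty$ we have $\Delta_+\to0$ and $\Delta_-^{-1}\to0$. Thus $M_{--}=\Delta_-(\mathbf k_{--}+o(1))\Delta_-$ is negative definite, and $M_{+-}\Delta_-^{-1}\to0$. The Schur complement
\[
H_++\mathbf K_{++}-M_{+-}M_{--}^{-1}M_{-+}
\]
is therefore $H_+$ plus a positive definite matrix that tends to zero. So for $x$ near $-\infty$, the matrix $M$ is invertible and has more than $N_-$ negative eigenvalues.

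For $x$ near $+\infty$ we have $M_{++}>0$, so $M$ has at most $N_-$ negative eigenvalues. Hence the real-analytic function $f(\cdot,t)$ has a zero and does not vanish identically. By \eqref{W}, $W$ has a double pole at this zero. If $H_-$ has a positive eigenvalue, the same argument applies with the two halves and the two ends interchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
We treat $t>0$. For $t<0$, replace the direction $(s,1)$ below by $(s,-1)$. The map $T_{x,t}$ is diagonal, so a Pl\"ucker vector of $T_{x,t}\mathcal L_H$ is
\[
\sum_{h\in\mathcal F}e^{h(x,t)}\pi_h .
\]
Here $\mathcal F$ is a finite set of real linear forms, and the constant vectors $\pi_h$ are nonzero and mutually orthogonal. Consider the two partial sums over nonempty sets $\mathcal F'\subsetneq\mathcal F''$. By orthogonality, their distance in projective space is
\begin{equation}\label{dist}
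O\Big(\exp\big(\max_{\mathcal F''\setminus\mathcal F'}h-\max_{\mathcal F'}h\big)\Big).
\end{equation}

The function $s\mapsto\max_{\mathcal F}h(s,1)$ is convex and piecewise linear. Let $s_1<\dots<s_m$ be its break points, and let $\mathcal F_j$ be the set of maximizers at $s_j$. Let $h_0,\dots,h_m$ be the unique maximizers on the $m+1$ complementary intervals. As $t\to\infty$, the subspace $T_{st,t}\mathcal L_H$ converges. At $s=s_j$ its limit $\mathcal L_j$ has Pl\"ucker vector $\sum_{\mathcal F_j}\pi_h$. On the $j$th interval its limit $\mathcal M_j$ has Pl\"ucker vector $\pi_{h_j}$. These limits lie in $\mathcal G$ and are invariant under \eqref{conj}. Thus $U_j=U[\mathcal L_j]$ is a bounded solution of \eqref{ssm}.

The forms in $\mathcal F_j$ differ by multiples of $x-s_jt$. Among them $h_j$ has the largest coefficient of $x$, and $h_{j-1}$ has the smallest. Lemma~\ref{lem:lip} and \eqref{dist} therefore give \eqref{front}, with $U[\mathcal M_j]$ in place of $U^{I_j}$.

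Cut the $s$-axis at the midpoints between consecutive $s_j$. On the closed piece containing $s_j$, the function $\max_{\mathcal F_j}h(s,1)-\max_{\mathcal F\setminus\mathcal F_j}h(s,1)$ is positive and has finitely many linear pieces. It is thus bounded below by some $\delta>0$, even when the piece is unbounded. So $U-U_j=O(e^{-\delta t})$ uniformly for $x/t$ in this piece. If $\mathcal F_j=\mathcal F$, then simply $U=U_j$. On the same piece, \eqref{front} allows us to replace $U_i$ by $U[\mathcal M_i]$ for $i<j$ and by $U[\mathcal M_{i-1}]$ for $i>j$, with exponentially small errors. The sum in \eqref{resol} then telescopes to $U_j$, which proves the estimate. When $m=0$, the same argument gives $U-U[\mathcal M_0]=O(e^{-\delta t})$.

It remains to identify $U[\mathcal M]$ for $\mathcal M=\mathcal M_j$. This subspace is invariant under all $T_{x,t}$, so it is the sum of its intersections with their joint eigenspaces. Since $\kappa_i\ne0$, one of these eigenspaces is $\{y=z=0\}$. It meets $\mathcal M$ trivially by \eqref{adm}. Hence $w=0$ on $\mathcal M$.

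By the first identity in \eqref{adm}, $\mathcal M$ is now its own orthogonal complement for the nondegenerate form $\tilde y^\dagger z-\tilde z^\dagger y$ on $\mathbb C^{2N}$. The second identity then shows that $\mathcal M$ is invariant under $(y,z)\mapsto(-\Lambda^*y,\Lambda z)$. This operator and the two generators of $T_{x,t}$ have the joint eigenvalues $(\lambda,-\kappa,-\nu)(Z_i)$ on the $z_i$-axis and $(\lambda,-\kappa,-\nu)(Z_i^\sharp)$ on the $y_i$-axis. These are distinct by hypothesis, so $\mathcal M$ is spanned by coordinate axes. By \eqref{adm} it contains exactly one of the two axes for each $i$. Thus there is a set $I$ with
\[
\mathcal M=\{z_i=0\ (i\in I),\quad y_i=0\ (i\notin I),\quad w=0\}.
\]
Lemma~\ref{lem:shift} now gives $U[\mathcal M]=U^I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Fix any real $s$ and define $I,S,R$ as in the statement. Along $x=st$, as $|t|\to\infty$, we have $\Delta_I\to\infty$, $\Delta_S=1$ and $\Delta_R\to0$. Since $H_{RR}$ is invertible, $(y_I,y_S,z_R)$ are coordinates on $\mathcal L_H$. Keep $\Delta_Iy_I$, $y_S$ and $\Delta_R^{-1}z_R$ fixed. Then $y_I\to0$, $z_R\to0$ and $y_R\to-H_{RR}^{-1}H_{RS}y_S$. Hence $T_{st,t}\mathcal L_H$ converges to the subspace
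\[
z_I=0,\qquad y_R=0,\qquad z_S=H^Sy_S,\qquad w_k=(\Psi_k^S)^Ty_S .
\]
If $S$ is empty, this is the coordinate subspace of $U^I$. If not, it is not invariant under $T_{x,0}$, because $H^S>0$. This identifies the break points and the subspaces $\mathcal M_j$ of the previous proof, without the hypothesis on the triples.

On the limit subspace, eliminate $y_I$ from $z+\mathbf Ky=\Phi$. Lemma~\ref{lem:shift} gives
\[
M^Sy_S=\psi^I(Z_S),\qquad M^S=H^S+K^I(Z_S,Z_S),\qquad\tilde\psi=\psi^I-K^I(\cdot,Z_S)y_S,
\]
which is the stated front. The same lemma gives $M^S_x=\psi^I(Z_S)\psi^I(Z_S)^\dagger$. So a bright component satisfies
\[
|u_k|^2=-\partial_x\left[(\Psi_k^S)^T(M^S)^{-1}(\Psi_k^S)^*\right].
\]
As $x\to-\infty$ we have $M^S\to H^S$, and as $x\to+\infty$ we have $(M^S)^{-1}\to0$. This proves the first formula in \eqref{mass}. The limit subspace is admissible, so $H^S$ and $\Psi_k^S$ satisfy \eqref{lyap}. Multiplying that identity by $(H^S)^{-1}$ and taking the trace proves the second formula.
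\end{proof}

\section{Corresponding Baker-Akhiezer functions and spectral curves}\label{app:b}

\begin{proof}[Proof of Lemma~\ref{lem:ba}]
Let $\mathbb T$ be the compact group of unitary characters $\mu$ of $H_1(\Gamma)$ with two properties. First, $\mu(\gamma^\sharp)=\mu(\gamma)$ for every loop $\gamma$. Second, $\mu(\gamma-\gamma^\sharp)=1$ for every path $\gamma$ from $P_0$ to a point of $\Gamma_0$. The multipliers of $e^{-\xi}$ belong to $\mathbb T$, because $\Im d\xi$ is $\sharp$-invariant. If a multivalued function $F$ has multipliers in $\mathbb T$, then $FF^\sharp$ is single-valued and equals $|F|^2$ on $\Gamma_0$.

Suppose that such an $F$ has poles bounded by $\mathcal D$ and vanishes at $P_0$. Then $FF^\sharp\omega$ is holomorphic, so $\int_{\partial\Gamma_+}|F|^2\i\omega=0$ and $F=0$. This proves the uniqueness in (a). By Riemann's vanishing theorem and Abel's theorem \cite{Fay}, a nonzero $F$ of this kind with multipliers $e^{2\pi\i\chi'_j}$, $e^{-2\pi\i\chi''_j}$ exists exactly when $\theta[\chi](\mathbf e)=0$. Hence $\theta[\chi](\mathbf e)\ne0$ throughout $\mathbb T$. In particular $\mathcal D$ is nonspecial, and it is the zero divisor of $\Theta_0(A(P))$.

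The quasi-periodicity of $\theta$ and $E$ shows that \eqref{psi} and \eqref{K} are single-valued, with the stated poles and behavior at $P_0$. The residue condition for $K$ amounts to the identity
\[
\omega(R)=-\frac{\Theta_0(A(R))\,\Theta_0(-A(R))}{E(P_0,R)^2}.
\]
Both sides vanish on $\mathcal D$, and their only pole is a double pole at $P_0$ with the same leading term. Their difference is a holomorphic differential vanishing on a nonspecial divisor, so it is zero. This proves (a).

For (b), sum the residues of $K(\cdot,Q)K(\cdot,P)^\sharp\omega$ and of $K(\cdot,Q)\psi^\sharp\omega$, using \eqref{ressym}. This gives the symmetry and the expansion at $P_0$. The function $\partial_xK(\cdot,Q)-\psi(Q)^*\psi$ then has no pole at $Q^\sharp$ and is $e^{\lambda x+\lambda^3t}O(\lambda^{-1})$. It vanishes by uniqueness.

For (c), let $k_\mu$ be \eqref{K} without its exponential factor, evaluated at an arbitrary $\mu\in\mathbb T$. Both $k_\mu$ and the theta quotient in \eqref{psi} are continuous on $\mathbb T$. This gives boundedness and quasi-periodicity. For $F=\sum_jy_jk_\mu(\cdot,Z_j)$, the differential $FF^\sharp\omega$ is regular at $P_0$ and has residue $-y_j^*F(Z_j)$ at $Z_j$. If all the $Z_j$ lie in $\Gamma_\pm$, then
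\[
\pm2\pi\sum_{i,j}y_i^*k_\mu(Z_i,Z_j)y_j=\int_{\partial\Gamma_+}|F|^2\,\i\omega .
\]
For $y\ne0$ the function $F$ has a pole, so the integral is positive. Compactness of $\mathbb T$ gives a uniform lower bound. The matrix in (c) is conjugate to $(k_\mu(Z_i,Z_j))$ by a unitary diagonal matrix.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Invertibility follows from \eqref{coer}. Uniqueness of $\mathcal B_Z$ gives $\mathcal B_Z^\sharp=1/\mathcal B_Z$, so its multipliers lie in $\mathbb T$. Thus $\psi^I$ and $K^I$ are well defined, and $K^I\omega$ has residue $1$ at $Q^\sharp$. In each identity, both sides vanish at $Z_I$. By Lemma~\ref{lem:ba}(a), their difference is a linear combination of the $K(\cdot,Z_j)$, $j\in I$. Since $K(Z_I,Z_I)$ is invertible, the difference is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
We first show that the divisor can always be supplied. Suppose that $\Gamma$, the two involutions and $\lambda$ are as in (S1), (S2) and (S4), and that \eqref{sign} holds. Since $\kappa>0$ in $\Gamma_+$ and $\kappa=0$ on $\Gamma_0$, the Hopf lemma gives $\i\,dp>0$ along $\partial\Gamma_+\setminus P_0$. The $2g$ zeros of $dp$ are thus split equally between $\Gamma_+$ and $\Gamma_-$. Take $\omega=dp$, and let $\mathcal D$ be its zeros in $\Gamma_+$. This divisor is $*$-invariant, and \eqref{sign} makes each $\rho_k^2$ positive. So (S3) holds.

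The cases $g=0$ and $g=1$ are \eqref{g0} and \eqref{g1}. It therefore suffices to raise the genus by two without changing the covering $\lambda$ near its poles. We do this by cutting two sheets along arcs that lie over the same segment of the $\lambda$-plane, and gluing the opposite sides crosswise.
\begin{enumerate}
\item Suppose that some dark coefficient is positive. Then $\Re\lambda$ changes sign in $\Gamma_+$. Choose a compact arc $\gamma\subset\Gamma_+$ on which $\Re\lambda=0$, $\lambda\ne0$ and $d\lambda\ne0$. The arcs $\gamma,\gamma^*,\gamma^\sharp,\gamma^{*\sharp}$ are disjoint. Glue $\gamma$ crosswise to $\gamma^\sharp$, and $\gamma^*$ to $\gamma^{*\sharp}$. Each side of a cut is joined to its mirror image, so the seams are two new components of $\Gamma_0$. The new halves are the old ones slit along arcs, and they are connected.
\item Suppose that all dark coefficients are negative. A real segment far to the right has one lift in $\Gamma_+$ near each pole. Let $\gamma_1,\gamma_2$ be its lifts near $P_0,P_2$ if $v$ is dark, and near $P_1,P_3$ otherwise. This pair of arcs is $*$-invariant. Glue $\gamma_1$ crosswise to $\gamma_2$, and $\gamma_1^\sharp$ to $\gamma_2^\sharp$. The set $\Gamma_0$ is unchanged and still divides the surface into two connected halves.
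\end{enumerate}
In both cases the gluing is compatible with the two involutions, and $\lambda$ acquires four simple branch points. By the Riemann-Hurwitz formula the genus increases by two.

Finally, we show that the background $(u_k)$ determines $\Gamma$. Put $\psi_k=\rho_kK(\cdot,P_k)$ for $k\in\mathcal N_d$. Lemma~\ref{lem:ba}(a),(b) give
\[
\psi_x=\lambda\psi+\sum_k\varepsilon_ku_k\psi_k,\qquad\psi_{k,x}=u_k^*\psi .
\]
The quotients $\phi_k=\psi_k/\psi=O(\lambda^{-1})$ thus satisfy
$\phi_{k,x}+\phi_k(\lambda+\sum_l\varepsilon_lu_l\phi_l)=u_k^*$,
which fixes their expansions in $\lambda^{-1}$ recursively. So the background determines the expansions at $P_0$ of the meromorphic functions $(\psi_x/\psi)|_{t=0}$, $x\in\mathbb R$.

These functions separate generic points of $\Gamma$. Indeed, $\psi=1$ at $x=t=0$, so if they agree at $P$ and $Q$, then $\psi(P)=\psi(Q)$ for all $x$ at $t=0$. By Lemma~\ref{lem:ba}(b),(c), we have $K=\int_{\mp\infty}^x\psi\psi^*dx$ on $\Gamma_\pm$, and $\psi$ is square integrable at that end only. Hence $P$ and $Q$ lie in the same half and their Gram matrix is singular. By Lemma~\ref{lem:ba}(c), $P=Q$. Together with $\lambda$, these functions therefore generate the function field of $\Gamma$, which determines $\Gamma$.
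\end{proof}

\end{document}
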